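\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,array}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{\overline{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Hs}{\mathsf{S}}
\newcommand{\Ri}{\mathsf{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Characterisations of $\Phi$-entropies: a short proof]{A Short Proof of the Characterisations of Matrix and Operator-Valued $\Phi$-Entropies}
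\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Hsieh characterised the subadditive matrix $\Phi$-entropies by ten equivalent conditions. We give a short proof of their whole theorem, including the implications that they quote from other papers. The main observation is that the usual tests for convexity commute with the Jensen difference, so that four of the conditions are one inequality read in two ways. The supremum representation and subadditivity then follow from one use of Jensen's inequality each. No integral representation, interpolation argument or differentiation under an expectation is needed. We also prove the operator-valued theorems, and show that the operator-valued entropy class consists of the convex polynomials of degree at most two.
\end{abstract}

\maketitle

\section{Introduction}

A convex function $\Phi$ assigns to a non-negative random variable $Z$ the $\Phi$-entropy $\E\Phi(Z)-\Phi(\E Z)$. The variance and the ordinary entropy are the basic examples. Both are \emph{subadditive}: if $Z$ depends on independent variables, its entropy is at most the sum of the mean entropies obtained by letting one variable fluctuate at a time. The entropy method for concentration inequalities starts from this fact \cite{BLM13}. For smooth non-affine $\Phi$, subadditivity amounts to the concavity of $1/\Phi''$, and this condition has many other forms \cite{LO00,Cha06}.

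Chen and Tropp \cite{CT14} carried the theory over to positive semi-definite random matrices by means of the functional
\[
H_\Phi(Z)\triangleq\tr\left[\E\Phi(Z)-\Phi(\E Z)\right],
\]
in which $\tr$ denotes the trace divided by the dimension. Building on \cite{CT14,HZ15,PV15}, Cheng and Hsieh \cite[Theorem 3.2]{CH16} proved that ten conditions on $\Phi$, among them the subadditivity of $H_\Phi$, are equivalent. The complete proof is spread over these four papers and uses a separate calculation for almost every condition. This paper gives a complete proof in about two pages.

\subsection{Our Results}

We first prove the theorem of Cheng and Hsieh (Theorem~\ref{theo:trace}). The random matrices may be singular and unbounded, and the argument works in each dimension separately. It uses only the formula for the derivative of a matrix function and elementary convexity. Table~\ref{table} shows what is saved.

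\begin{table}[ht]
\caption{The main steps of Theorem~\ref{theo:trace}.}\label{table}
\small
\begin{tabular}{>{\raggedright\arraybackslash}p{4.3cm}|>{\raggedright\arraybackslash}p{6.5cm}|>{\raggedright\arraybackslash}p{4.2cm}}
\hline
\textbf{Step} & \textbf{Earlier proofs} & \textbf{This paper}\\
\hline
Equivalence of the joint convexity conditions (b), (c), (d), (f) &
An integral representation and a limit for each divergence \cite{PV15,HZ15,CH16,Vir19}; for (f), also a Hessian calculation \cite{CH16} &
The identity \eqref{eq:commute}\\
\hline
Inverse Hessian, (a)$\Leftrightarrow$(d) &
An eigenvalue argument \cite{HZ15}, or convexity and order properties of operator inversion \cite{CT14,PV15,Vir19} &
Completing a square, \eqref{eq:square}\\
\hline
Supremum representation (i) &
Interpolation for well-conditioned matrices, then approximation \cite{CT14} &
Jensen's inequality in \eqref{eq:defect}\\
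\hline
Subadditivity (j) &
Via (i), a conditional Jensen inequality and induction \cite{CT14} &
Jensen's inequality in \eqref{eq:mart}\\
\hline
\end{tabular}
\end{table}

We then prove the operator-valued results \cite[Theorems 4.1, 4.2 and 5.1]{CH16}; see Theorem~\ref{theo:operator} and Corollary~\ref{coro:ES}. Cheng and Hsieh showed that their operator-valued class contains the square function. We show that, up to scaling and affine terms, it contains nothing else.

\subsection{Prior Work}

In the labelling of Theorem~\ref{theo:trace}, the chain (a)$\Rightarrow$(i)$\Rightarrow$(g)$\Rightarrow$(j) is due to Chen and Tropp \cite{CT14}. Pitrik and Virosztek \cite{PV15} proved (a)$\Leftrightarrow$(b), Hansen and Zhang \cite{HZ15} proved (a)$\Leftrightarrow$(c)$\Leftrightarrow$(d), and the list was completed in \cite{CH16}. Virosztek \cite{Vir19} later gave another proof of (a)$\Leftrightarrow$(f).

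Several of our ingredients are borrowed. The operators $L_1,L_2,L_3$ below are the $A$, $B$, $C$ transforms of Chafa\"i \cite{Cha06}, who notes that they are linear and that their positivity expresses convexity. The case $m=3$ of \eqref{eq:commute} is the Hessian calculation of \cite{CH16}, which has a scalar predecessor in \cite{LO00}. Our point is that the identity holds for a formal reason, which covers the other two transforms as well. Formula \eqref{eq:square} is the classical Legendre duality of quadratic forms \cite{Roc70}.

Our proof of subadditivity is the martingale proof of the Efron--Stein inequality \cite[Theorem 3.1]{BLM13}, with a Bregman divergence in place of the square. The expression of a Jensen gap as a mean Bregman divergence is in \cite{BMDG05}, and Bregman divergences are applied to martingales in \cite{BW21}. For a different inequality on finite alphabets, Wang and Gohari \cite[proof of Theorem 2]{WG26} apply the conditional Jensen inequality to a Bregman divergence as we do, and use the same regularisation. Finally, the steps (a)$\Leftrightarrow$(e) and (j)$\Rightarrow$(g)$\Rightarrow$(h)$\Rightarrow$(f) are those of \cite{CH16}, and (i)$\Rightarrow$(h) is noted in \cite{CT14}; we include them for completeness. We know of no earlier statement of the classification in Theorem~\ref{theo:operator}.

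Section~\ref{sec:prelim} fixes the notation and lists the standard facts used. The two theorems are stated in Sections~\ref{sec:trace} and~\ref{sec:operator}, and Section~\ref{sec:ES} deduces the operator Efron--Stein inequality. Sections~\ref{proof:trace} and~\ref{proof:operator} contain the proofs.

\section{Preliminaries}\label{sec:prelim}

We write $\M_d^{\rm sa}$, $\M_d^+$ and $\M_d^{++}$ for the self-adjoint, positive semi-definite and positive definite $d\times d$ matrices, and $\preceq$ for the L\"owner order. The space $\M_d^{\rm sa}$ carries the inner product $\langle A,B\rangle\triangleq\tr[AB]$. Fr\'echet derivatives are written $\D g[x](v)$, $\D^2g[x](v,w)$, and so on. Throughout, $\Phi:[0,\infty)\to\mathbb{R}$ is continuous, convex, and of class $C^2$ on $(0,\infty)$, and $\Psi\triangleq\Phi'$.

\subsection{Matrix Functions}

If $\phi$ is $C^m$ on $(0,\infty)$ with $m\ge1$, then $A\mapsto\phi(A)$ is $C^m$ on $\M_d^{++}$. In a basis in which $A=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$,
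\begin{equation}\label{eq:DK}
\big(\D\phi[A](B)\big)_{ij}=\phi[\lambda_i,\lambda_j]\,B_{ij},
\end{equation}
where $\phi[\cdot,\cdot]$ is the divided difference; see \cite[Section V.3]{Bha97} and \cite[Section 2.3]{Hia10}. Hence the continuous function
\[
f(A)\triangleq\tr\Phi(A),\qquad A\in\M_d^+,
\]
has gradient $\Psi(A)$ and Hessian $\Hs_A\triangleq\D\Psi[A]$ on $\M_d^{++}$. By \eqref{eq:DK}, $\Hs_A$ is positive semi-definite, so $f$ is convex. By the same formula, $\Hs_A$ is invertible for all $A\succ0$ exactly when $\Phi''>0$.

\subsection{Tests for Convexity}

For a function $g$ on a convex set $U$ and $t\in[0,1]$, put
\[
J_tg(x,y)\triangleq tg(x)+(1-t)g(y)-g(tx+(1-t)y).
\]
By definition, $g$ is convex if and only if $J_tg\ge0$ for all $t$. If $U$ is open in a finite-dimensional real vector space $V$ and $g$ is $C^2$, put also
\begin{align*}
L_1g(x,v)&\triangleq g(x+v)-g(x)-\D g[x](v), && x,\,x+v\in U,\\
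L_2g(x,v)&\triangleq \D g[x+v](v)-\D g[x](v), && x,\,x+v\in U,\\
L_3g(x,v)&\triangleq \D^2g[x](v,v), && x\in U,\ v\in V.
\end{align*}
The three domains are convex. The tangent test, the monotone derivative test and the second derivative test of calculus say that, for each $m\in\{1,2,3\}$,
\begin{equation}\label{eq:tests}
g\text{ is convex}\iff L_mg\ge0.
\end{equation}

\section{Equivalent Characterisations of Matrix $\Phi$-Entropy Functionals}\label{sec:trace}

\begin{defn}[Matrix $\Phi$-Entropy Functional \cite{CT14}]
A random matrix $Z$ in $\M_d^+$ is \emph{admissible} if $\|Z\|$ and $\|\Phi(Z)\|$ are integrable. Its $\Phi$-entropy is $H_\Phi(Z)\triangleq\E f(Z)-f(\E Z)$. When $Z$ is a function of independent variables $X_1,\dots,X_n$, we let $\E_i$ denote integration over $X_i$ alone, and put
\[
H^{(i)}_\Phi(Z)\triangleq\E_if(Z)-f(\E_iZ).
\]
For $n=2$ we also write $H_\Phi(Z|X_1)$ for $H_\Phi^{(2)}(Z)$.
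\end{defn}

Each statement below is required for every $d$. Items (g)--(j) are required for all admissible $Z$ on all probability spaces. Item (a) defines the Chen--Tropp class, called \textbf{(C2)} in \cite{CH16}.

\begin{theo}[{\cite[Theorem 3.2]{CH16}}]\label{theo:trace}
Items \textup{(a)--(j)} are equivalent.
\begin{enumerate}
\item[(a)] $\Phi$ is affine, or $\Hs_A$ is invertible for all $A\succ0$ and $A\mapsto\Hs_A^{-1}$ is concave;
\item[(b)] $(A,B)\mapsto\Tr\big[\Phi(A+B)-\Phi(A)-\D\Phi[A](B)\big]$ is convex;
\item[(c)] $(A,B)\mapsto\Tr\big[\D\Phi[A+B](B)-\D\Phi[A](B)\big]$ is convex;
\item[(d)] $(A,B)\mapsto\Tr\big[\D^2\Phi[A](B,B)\big]$ is convex;
\item[(e)] $\Phi$ is affine, or $\Phi''>0$ and, for all $A\succ0$ and $h,k\in\M_d^{\rm sa}$,
\begin{multline*}
\Tr\Big[h\,\Hs_A^{-1}\D^3\Psi[A]\big(k,k,\Hs_A^{-1}h\big)\Big]\\
\ge2\Tr\Big[h\,\Hs_A^{-1}\D^2\Psi[A]\Big(k,\Hs_A^{-1}\D^2\Psi[A]\big(k,\Hs_A^{-1}h\big)\Big)\Big];
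\end{multline*}
\item[(f)] $(A,B)\mapsto\Tr\big[t\Phi(A)+(1-t)\Phi(B)-\Phi(tA+(1-t)B)\big]$ is convex for all $t\in[0,1]$;
\item[(g)] $\E_1H_\Phi(Z|X_1)\ge H_\Phi(\E_1Z)$ for $Z=Z(X_1,X_2)$;
\item[(h)] $Z\mapsto H_\Phi(Z)$ is convex;
\item[(i)] $H_\Phi(Z)=\sup_T\big\{\E\langle\Psi(T)-\Psi(\E T),Z-T\rangle+H_\Phi(T)\big\}$, where $T$ ranges over the admissible positive definite random matrices on the same space;
\item[(j)] $H_\Phi(Z)\le\sum_{i=1}^n\E H^{(i)}_\Phi(Z)$ for all $n$ and $Z=Z(X_1,\dots,X_n)$.
\end{enumerate}
\end{theo}

\begin{remark}
Up to the factor $d$, the maps in (b), (c), (d) and (f) are $L_1f$, $L_2f$, $L_3f$ and $J_tf$. Their domains are those of Section~\ref{sec:prelim} with $U=\M_d^{++}$ and $V=\M_d^{\rm sa}$; by continuity, (f) may equally be read on $\M_d^+$. Concavity in (a) means that $A\mapsto\langle h,\Hs_A^{-1}h\rangle$ is concave for each $h$. The expectation in (i) exists in $[-\infty,\infty)$, because $\langle\Psi(T),Z-T\rangle\le f(Z)-f(T)$. As in \cite{CH16}, item (e) presupposes that the derivatives in it exist. No other item needs them, and Lemma~\ref{lemm:smooth} shows that (a) guarantees their existence.
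\end{remark}

\begin{remark}
Item (h) of \cite{CH16} adds that the functionals $H_\Phi$ with $\Phi\in\textbf{(C2)}$ form a convex set. This follows from (a)$\Leftrightarrow$(h), since $H_\Phi$ is linear in $\Phi$.
\end{remark}

\section{Operator-Valued $\Phi$-Entropies}\label{sec:operator}

\begin{defn}[Operator-Valued $\Phi$-Entropy \cite{CH16}]
For admissible $Z$, put $\bH_\Phi(Z)\triangleq\E\Phi(Z)-\Phi(\E Z)$, and define the conditional versions as before. For $\Phi(u)=u^2$ we write $\Var(Z)$.
\end{defn}

We now apply $L_m$ and $J_t$ to the matrix-valued map $A\mapsto\Phi(A)$. Convexity and suprema refer to the L\"owner order, and the quantifiers are those of Theorem~\ref{theo:trace}. Item (a) below defines the class \textbf{(C3)}. We keep the labels of \cite[Theorem 4.2]{CH16}, omit its item (d), which repeats (a), and add an item (q).

\begin{theo}\label{theo:operator}
The items below are equivalent.
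\begin{enumerate}
\item[(a)] $L_3\Phi$ is convex;
\item[(b)] $L_1\Phi$ is convex;
\item[(c)] $L_2\Phi$ is convex;
\item[(e)] $J_t\Phi$ is convex for all $t\in[0,1]$;
\item[(f)] $\E_1\bH_\Phi(Z|X_1)\succeq\bH_\Phi(\E_1Z)$;
\item[(g)] $Z\mapsto\bH_\Phi(Z)$ is convex;
\item[(h)] $\bH_\Phi(Z)=\sup_T\big\{\E\big[(\D\Phi[T]-\D\Phi[\E T])(Z-T)\big]+\bH_\Phi(T)\big\}$, over the admissible $T\succ0$ for which the expectation exists;
\item[(i)] $\bH_\Phi(Z)\preceq\sum_{i=1}^n\E\bH^{(i)}_\Phi(Z)$;
\item[(q)] $\Phi$ is a polynomial of degree at most two.
\end{enumerate}
When they hold, they also hold for bounded operators on any separable Hilbert space, with Bochner expectations.
\end{theo}

The implication (a)$\Rightarrow$(i) is the subadditivity theorem \cite[Theorem 4.1]{CH16}.

\section{Application: Operator Efron--Stein Inequality}\label{sec:ES}

Let $Z=Z(X_1,\dots,X_n)$, and let $Z_i'$ be obtained from $Z$ by resampling $X_i$ independently.

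\begin{coro}[{\cite[Theorem 5.1]{CH16}}]\label{coro:ES}
If $Z$ is self-adjoint and $\E\|Z\|^2<\infty$, then
\[
\Var(Z)\preceq\frac12\sum_{i=1}^n\E(Z-Z_i')^2.
\]
\end{coro}

\begin{proof}
Given the variables other than $X_i$, the operators $Z$ and $Z_i'$ are independent with the same law. Hence $\frac12\E(Z-Z_i')^2=\E[\E_iZ^2-(\E_iZ)^2]$. Now apply Theorem~\ref{theo:operator}(i) to $\Phi(u)=u^2$; its proof for this $\Phi$ does not use positivity of $Z$.
\end{proof}

\section{Proof of Theorem \ref{theo:trace}}\label{proof:trace}

In the next two lemmas, $g$ is any real $C^2$ function on an open convex set $U\subseteq V$.

\begin{lemm}[Commutation]\label{lemm:commute}
For each $m\in\{1,2,3\}$, the function $L_mg$ is convex if and only if $J_tg$ is convex for all $t\in[0,1]$.
\end{lemm}

\begin{proof}
The operator $L_m$ is linear, and $L_m(g\circ\pi)(x,v)=L_mg(\pi x,\pi v)$ for every linear map $\pi$. Since $J_tg$ is a linear combination of three functions of the form $g\circ\pi$,
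\begin{equation}\label{eq:commute}
L_mJ_tg\big((x,y),(v,w)\big)=J_tL_mg\big((x,v),(y,w)\big).
\end{equation}
Each side is defined exactly when $(x,v)$ and $(y,w)$ lie in the domain of $L_mg$. By \eqref{eq:tests}, the left side is always non-negative if and only if every $J_tg$ is convex. By definition, the right side is always non-negative if and only if $L_mg$ is convex.
\end{proof}

\begin{lemm}[Flat Directions]\label{lemm:flat}
If $q=L_3g$ is convex and $q(x_0,v)=0$ for some $x_0\in U$, then $q(x,v)=0$ for all $x\in U$.
\end{lemm}

\begin{proof}
Since $U$ is open, $x=tx_0+(1-t)y$ for some $y\in U$ and $t\in(0,1)$. As $q$ is a quadratic form in its second argument,
\[
0=q(x,0)\le\tfrac12q(x,v)+\tfrac12q(x,-v)=q(x,v)\le t\,q(x_0,v/t)+(1-t)\,q(y,0)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:trace}]
Subtracting from $\Phi$ its tangent at $1$ changes none of the statements. So assume $\Phi(1)=\Phi'(1)=0$, whence $\Phi\ge0$. Then $0\le f(A)\le\|\Phi(A)\|\le d\,f(A)$. Since $f$ is convex, admissibility is therefore preserved by convex combinations and by each $\E_i$. For $A\succeq0$ and $0<\eps<1$ put $A_\eps\triangleq(1-\eps)A+\eps I\succ0$, and note that $0\le f(A_\eps)\le f(A)$.

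\step{(b)$\Leftrightarrow$(c)$\Leftrightarrow$(d)$\Leftrightarrow$(f)}
Apply Lemma~\ref{lemm:commute} to $f$ on $\M_d^{++}$.

\step{(a)$\Leftrightarrow$(d)}
Both hold for affine $\Phi$, so let $\Phi$ be non-affine. Since $L_3f(aI,I)=\Phi''(a)$, Lemma~\ref{lemm:flat} shows that (d) forces $\Phi''>0$. Thus $\Hs_A$ is positive definite under either hypothesis. Completing the square gives
\begin{equation}\label{eq:square}
\begin{aligned}
L_3f(A,B)=\langle B,\Hs_AB\rangle&=\max_h\big\{2\langle h,B\rangle-\langle h,\Hs_A^{-1}h\rangle\big\},\\
-\langle h,\Hs_A^{-1}h\rangle&=\min_B\big\{\langle B,\Hs_AB\rangle-2\langle h,B\rangle\big\}.
\end{aligned}
\end{equation}
A maximum of convex functions is convex, so the first line gives (a)$\Rightarrow$(d). Minimising a jointly convex function over one variable leaves a convex function of the other, so the second line gives (d)$\Rightarrow$(a).

\step{(a)$\Leftrightarrow$(e)}
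For non-affine $\Phi$, both statements include $\Phi''>0$. Put $\Hs(s)=\Hs_{A+sk}$ and $\Ri=\Hs^{-1}$. Differentiating $\Ri'=-\Ri\Hs'\Ri$ gives
\[
\Ri''=2\Ri\Hs'\Ri\Hs'\Ri-\Ri\Hs''\Ri.
\]
Here $\Hs'(0)=\D^2\Psi[A](k,\cdot)$ and $\Hs''(0)=\D^3\Psi[A](k,k,\cdot)$. So the inequality in (e) reads $\langle h,\Ri''(0)h\rangle\le0$, which is the second derivative test for (a).

\step{(b)$\Rightarrow$(i)}
Consider the Bregman divergence
\[
\Delta(A,C)\triangleq f(A)-f(C)-\langle\Psi(C),A-C\rangle\ge0,\qquad A\succeq0,\ C\succ0.
\]
It equals $L_1f(C,A-C)$ for $A\succ0$, so it is jointly convex by (b) and continuity. Let $G_T(Z)$ be the expression in braces in (i). Expanding the definitions gives
\begin{equation}\label{eq:defect}
H_\Phi(Z)-G_T(Z)=\E\Delta(Z,T)-\Delta(\E Z,\E T),
\end{equation}
where both sides may be $+\infty$. The right side is non-negative by Jensen's inequality. It vanishes for $T=Z$, which settles the case $Z\succ0$. In general, convexity along the segment from $(A,A)$ to $(A,I)$ gives $\Delta(A,A_\eps)\le\eps\Delta(A,I)=\eps f(A)$ for $A\succ0$, and by continuity for $A\succeq0$. Hence for $T=Z_\eps$ the right side of \eqref{eq:defect} is at most $\eps\,\E f(Z)$, which tends to $0$ with $\eps$.

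\step{(b)$\Rightarrow$(j)}
For any admissible $W=W(X_1,\dots,X_n)\succ0$ we have
\[
\E_i\Delta(W,\E_iW)=\E_if(W)-f(\E_iW),
\]
because the linear term of $\Delta$ integrates to zero. First let $Z\succ0$, and put $M_i\triangleq\E_{i+1}\cdots\E_nZ$, so that $M_n=Z$, $M_0=\E Z$ and $M_{i-1}=\E_iM_i$. By Fubini's theorem, the pair $(M_i,\E_iM_i)$ is the average of the pair $(Z,\E_iZ)$ over $X_{i+1},\dots,X_n$. Telescoping and Jensen's inequality give
\begin{equation}\label{eq:mart}
H_\Phi(Z)=\sum_{i=1}^n\E\Delta(M_i,\E_iM_i)\le\sum_{i=1}^n\E\Delta(Z,\E_iZ)=\sum_{i=1}^n\E H_\Phi^{(i)}(Z).
\end{equation}
For general $Z$, apply this to $Z_\eps$. The resulting inequality (j) involves only the numbers $\E f(W_\eps)$ with $W\in\{Z,\E Z,\E_1Z,\dots,\E_nZ\}$. As $\eps\to0$ these tend to $\E f(W)$ by dominated convergence.

\step{(i)$\Rightarrow$(h)}
Each $G_T$ is affine in $Z$, with the value $-\infty$ allowed, so the supremum is convex.

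\step{(j)$\Rightarrow$(g)$\Rightarrow$(h)$\Rightarrow$(f)}
For $n=2$, both (j) and (g) say that
\[
\E f(\E_1Z)+\E f(\E_2Z)\le\E f(Z)+f(\E Z).
\]
Given admissible $Z'$ and $Z''$, take $X_2=(Z',Z'')$ and an independent Bernoulli variable $X_1$ of mean $t$. For $Z=X_1Z'+(1-X_1)Z''$, item (g) reads
\[
tH_\Phi(Z')+(1-t)H_\Phi(Z'')\ge H_\Phi(tZ'+(1-t)Z''),
\]
which is (h). Finally, on a two-point space with weights $t$ and $1-t$, the functional $H_\Phi$ is $J_tf$, so (h) gives (f). As (f) is equivalent to (b), all ten statements are equivalent.
\end{proof}

\section{Proof of Theorem \ref{theo:operator}}\label{proof:operator}

\begin{proof}
Affine terms of $\Phi$ again play no role.

\step{(a)$\Leftrightarrow$(b)$\Leftrightarrow$(c)$\Leftrightarrow$(e)}
Apply Lemma~\ref{lemm:commute} to $A\mapsto\xi^\dagger\Phi(A)\xi$ for each vector $\xi$.

\step{(i)$\Rightarrow$(f)$\Rightarrow$(g)$\Rightarrow$(e) and (h)$\Rightarrow$(e)}
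The first chain consists of the three substitutions that end Section~\ref{proof:trace}, with $\Phi$ in place of $f$. On a two-point space, (h) exhibits $J_t\Phi$ as a least upper bound of affine maps, so $J_t\Phi$ is convex.

\step{(a)$\Rightarrow$(q)}
Assume $\Phi(1)=\Phi'(1)=0$. For $A\in\M_2^{++}$ let $g(A)$ be the upper left entry of $\Phi(A)$, and let $P=\operatorname{diag}(0,1)$. Since $g(I+rP)=0$ for $r>-1$, we have $L_3g(I,P)=0$. By Lemma~\ref{lemm:flat}, $L_3g(A,P)=0$ for all $A$. In other words, $g$ is affine in the lower right entry of $A$. Take
\[
A=\begin{pmatrix}1&s\\ s&b\end{pmatrix},\qquad b>s^2>0.
\]
Its eigenvalues $x,y$ satisfy $(1-x)(1-y)=\det(I-A)=-s^2$. If $\ell$ is the affine function that agrees with $\Phi$ at $x$ and $y$, then $\Phi(A)=\ell(A)$. Newton's interpolation formula gives
\[
g(A)=\ell(1)=\Phi(1)-(1-x)(1-y)\,\Phi[1,x,y]=s^2\,\Phi[1,x,y].
\]
Let $s\to0$, so that $\{x,y\}\to\{1,b\}$. The second divided difference of a $C^2$ function is continuous. Hence $b\mapsto\Phi[1,1,b]$ is a pointwise limit of affine functions, and is affine on $(0,\infty)$. Thus $\Phi(b)=(b-1)^2\Phi[1,1,b]$ has degree at most three. By (a) with $d=1$, the function $\Phi''(u)v^2$ is convex. Its Hessian determinant is $-4\Phi'''(u)^2v^2$, so $\Phi'''=0$.

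\step{(q) implies the other items, in any separable Hilbert space}
As $\Phi$ is convex, it suffices to treat $\Phi(u)=u^2$. Then $2L_1\Phi=L_2\Phi=L_3\Phi=2B^2$, which is convex because $\xi^\dagger B^2\xi=\|B\xi\|^2$. This gives (a), (b) and (c). The expression in braces in (h) is $\Var(Z)-\Var(Z-T)$. It is at most $\Var(Z)$, with equality for $T=Z+I$, which proves (h). For (i), fix $\xi$ and repeat \eqref{eq:mart} with $f(A)=\|A\xi\|^2$ and $\Delta(A,C)=\|(A-C)\xi\|^2$. These are defined for all self-adjoint operators, and the inequality needed is $\|\E w\|^2\le\E\|w\|^2$ for random vectors $w$. Items (f), (g) and (e) follow from (i) by the substitutions above.
\end{proof}

\section{Conclusion}

The joint convexity of the Bregman divergence, of its symmetrisation and of the Hessian form are the three calculus tests for the convexity of the two-point entropies $J_tf$. Once the Bregman divergence is known to be convex, the supremum representation and subadditivity are instances of Jensen's inequality. Matrix analysis is needed only to identify the derivatives of $f$ and to know that they exist. It remains essential for the separate task of showing that a given function, such as $u\log u$, belongs to the class \cite{CT14,HZ15}. Without the trace, the only subadditive entropies are the multiples of the variance.

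\appendix

\section{A Regularity Lemma}

Cheng and Hsieh assume that all the Fr\'echet derivatives they write down exist. The following lemma serves only to remove that assumption from the implication (a)$\Rightarrow$(e) of Theorem~\ref{theo:trace}. The block matrix device is taken from \cite{HZ15}.

\begin{lemm}\label{lemm:smooth}
If item \textup{(a)} of Theorem~\ref{theo:trace} holds for every $d$, then $\Phi$ is $C^\infty$ on $(0,\infty)$.
\end{lemm}

\begin{proof}
We may assume $\Phi''>0$. Put $r(x)\triangleq1/\Psi[x,1]>0$. For $A\in\M_d^{++}$ and $\xi\in\mathbb{C}^d$, formula \eqref{eq:DK} in dimension $d+1$ gives
\[
\Tr\big[h\,\Hs_{A\oplus1}^{-1}h\big]=2\,\xi^\dagger r(A)\xi,\qquad\text{where } h=\begin{pmatrix}0&\xi\\ \xi^\dagger&0\end{pmatrix}.
\]
So $r$ is operator concave. Operator concave functions on an open interval are real analytic \cite{BS55}. Hence so is $\Psi(x)=\Psi(1)+(x-1)/r(x)$.
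\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{LO00} R.~Lata{\l}a and K.~Oleszkiewicz, ``Between Sobolev and Poincar\'e,'' in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.\ 1745, Springer, 2000, pp.~147--168.

\bibitem{Cha06} D.~Chafa\"i, ``Binomial-Poisson entropic inequalities and the M/M/$\infty$ queue,'' \emph{ESAIM Probab.\ Stat.}, vol.~10, 2006. arXiv:math/0510488.

\bibitem{CT14} R.~Y.~Chen and J.~A.~Tropp, ``Subadditivity of matrix $\varphi$-entropy and concentration of random matrices,'' \emph{Electron.\ J.\ Probab.}, vol.~19, no.~27, pp.~1--30, 2014. arXiv:1308.2952.

\bibitem{HZ15} F.~Hansen and Z.~Zhang, ``Characterisation of matrix entropies,'' \emph{Lett.\ Math.\ Phys.}, vol.~105, 2015. arXiv:1402.2118.

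\bibitem{PV15} J.~Pitrik and D.~Virosztek, ``On the joint convexity of the Bregman divergence of matrices,'' \emph{Lett.\ Math.\ Phys.}, vol.~105, 2015. arXiv:1405.7885.

\bibitem{CH16} H.-C.~Cheng and M.-H.~Hsieh, ``Characterisations of matrix and operator-valued $\Phi$-entropies, and operator Efron--Stein inequalities,'' 2016. arXiv:1602.00233. Theorem numbers refer to the arXiv text.

\bibitem{Vir19} D.~Virosztek, ``Jointly convex quantum Jensen divergences,'' \emph{Linear Algebra Appl.}, vol.~576, pp.~67--78, 2019. arXiv:1712.05324.

\bibitem{Roc70} R.~T.~Rockafellar, \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{BMDG05} A.~Banerjee, S.~Merugu, I.~S.~Dhillon and J.~Ghosh, ``Clustering with Bregman divergences,'' \emph{J.\ Mach.\ Learn.\ Res.}, vol.~6, pp.~1705--1749, 2005.

\bibitem{BW21} K.~Bogdan and M.~Wi\c{e}cek, ``Burkholder inequality by Bregman divergence,'' 2021. arXiv:2103.06358.

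\bibitem{WG26} C.~Wang and A.~Gohari, ``Matrix $\Phi$-entropic measures of dependence,'' 2026. arXiv:2610.29576.

\bibitem{Bha97} R.~Bhatia, \emph{Matrix Analysis}. Springer, 1997.

\bibitem{Hia10} F.~Hiai, ``Matrix analysis: matrix monotone functions, matrix means, and majorization,'' \emph{Interdiscip.\ Inform.\ Sci.}, vol.~16, pp.~139--248, 2010.

\bibitem{BS55} J.~Bendat and S.~Sherman, ``Monotone and convex operator functions,'' \emph{Trans.\ Amer.\ Math.\ Soc.}, vol.~79, pp.~58--71, 1955.

\end{thebibliography}

\end{document}
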